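\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{problem}[thm]{Problem}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\base}{base}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{An $\omega$-categorical distal theory with few indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finitely axiomatizable, $\omega$-categorical, distal theory in which indiscernible sequences are as hard to find as in any countable theory. For each infinite ordinal $\delta$, every set of $\kappa$ elements contains a non-constant indiscernible sequence of length $\delta$ if and only if $\kappa\to(\delta)^{<\omega}_2$. The dependent examples of Kaplan and Shelah have none of these three properties, and their equivalence is for limit $\delta$. In the last part we pass from sets to models. In particular, some countable distal theory has a model of size $\kappa$ with no non-constant infinite indiscernible sequence, for every infinite $\kappa$ such that $\kappa\not\to(\omega)^{<\omega}_2$.
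\end{abstract}

\maketitle

\section{Introduction}

This paper asks how well behaved a theory can be while still having large sets with no indiscernible sequences. Two partition relations are involved.

\begin{defn}
Let $\kappa,\theta$ be cardinals, $\rho,\delta$ ordinals and $1\le n\le\omega$.
\begin{enumerate}
\item For a complete theory $T$, we write $\kappa\to(\delta)_{T,n}$ if every set of $\kappa$ many $n$-tuples in a model of $T$ contains a non-constant indiscernible sequence of length $\delta$.
\item We write $\rho\to(\delta)^{<\omega}_\theta$ if every $c:[\rho]^{<\omega}\to\theta$ has a \emph{homogeneous} set $H\subseteq\rho$ of order type $\delta$, i.e., $c$ is constant on $[H]^r$ for each $r<\omega$.
\end{enumerate}
\end{defn}

\subsection{Existence of indiscernibles}

Shelah conjectured \cite[p.~209]{Sh86} that if $T$ is dependent (NIP), then for each cardinal $\mu$ some $\kappa$ satisfies $\kappa\to(\mu)_{T,1}$. Kaplan and Shelah \cite{KS1} found a countable dependent $T$ such that $\kappa\not\to(\omega)_{T,1}$ for all $\kappa$ below the first inaccessible cardinal. In a second paper they reached the exact bound for limit lengths:

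\begin{fact}[{\cite{KS2}}]\label{fac:KS}
For each infinite $\theta$, some dependent theory $T$ of size $\theta$ has the following property. For all $\kappa$ and all limit ordinals $\delta\ge\omega$, the relations $\kappa\to(\delta)_{T,1}$ and $\kappa\to(\delta)^{<\omega}_\theta$ are equivalent.
\end{fact}

Both examples consist of infinitely many named trees, with unary functions leading from each tree to the next ones. A single element thus defines an infinite tuple, and the proofs make use of this. The theories are neither $\omega$-categorical nor finitely axiomatizable. They have infinite indiscernible sets, so they also lie outside the distal theories, Simon's class of ``purely unstable'' dependent theories \cite{Si}. One might hope that the conjecture holds under one of these three assumptions. We show that even together they give nothing.

\begin{thm}\label{thm:main}
There is a complete theory $T$, in a language with three binary relations and one binary function, which is finitely axiomatizable, $\omega$-categorical and distal (in particular dependent), and eliminates quantifiers, such that for every infinite cardinal $\kappa$, every infinite ordinal $\delta$ and all $1\le n\le\omega$,
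\[
\kappa\to(\delta)_{T,n}\quad\Longleftrightarrow\quad\kappa\to(\delta)^{<\omega}_2 .
\]
\end{thm}

The implication from right to left holds in every countable theory (Claim \ref{cla:easy}), so the cardinals cannot be improved. Two natural further demands on $T$ are impossible.
\begin{itemize}
\item $T$ cannot eliminate quantifiers in a finite relational language. Ramsey's theorem would then give $\aleph_0\to(\omega)_{T,1}$.
\item $T$ cannot be strongly dependent. By \cite{Sh14} we would then have $\beth_{\omega_1}\to(\omega)_{T,1}$.
\end{itemize}
Either would contradict the theorem, because the least $\kappa$ with $\kappa\to(\omega)^{<\omega}_2$, if there is one, is an uncountable inaccessible cardinal \cite[Proposition 7.15]{Ka}.

\subsection{Models with no indiscernibles}

The results above give a \emph{set} with no indiscernible sequence. We can also get a whole model.

\begin{thm}\label{thm:modelsT}
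Let $T$ be the theory constructed for Theorem \ref{thm:main}, $\kappa$ an infinite cardinal and $\mu$ an uncountable cardinal. Then $T$ has a model of size $\kappa$ with no non-constant indiscernible sequence of length $\mu$ if and only if $\kappa\not\to(\mu)^{<\omega}_2$.
\end{thm}

The case $\mu=\aleph_0$ has to be excluded, since all models of an $\omega$-categorical theory are $\omega$-saturated. If we give up $\omega$-categoricity, we can treat all infinite lengths and languages of every size.

\begin{thm}\label{thm:modelsAll}
For every infinite $\theta$ there is a complete distal theory $T_\theta$ of size $\theta$ such that, for all cardinals $\kappa\ge\theta$ and all infinite ordinals $\delta$, the following are equivalent:
\begin{enumerate}
\item $\kappa\to(\delta)^{<\omega}_\theta$;
\item $\kappa\to(\delta)_{T_\theta,1}$;
\item every model of $T_\theta$ of size $\kappa$ contains a non-constant indiscernible sequence of length $\delta$.
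\end{enumerate}
\end{thm}

\subsection{Notes}

Passing from a sequence of sets to the sequence of their first differences is the stepping-up method of partition calculus \cite{EHMR}. It was applied to the present problem in \cite{KS1}. The linked copies used for Theorem \ref{thm:modelsAll} are modeled on the ``tree of trees'' of that paper. Using well-foundedness to make colorings cohere is a familiar device in the study of subtle and Erd\H{o}s cardinals \cite{Ba,Ka}. Our structures are built from convexly ordered ultrametric spaces, for which see \cite{NVT}. Recent positive results on finding indiscernibles, under a higher-arity stability assumption, are due to Hanson \cite{Ha} and Watson \cite{Wa}.

\subsection{The idea of the construction}

A model of $T$ is a linearly ordered family of ultrametric spaces, in which the distance between two points is a point of a later space. In an ultrametric space, $r$ points determine at most $r-1$ distances. So finite sets generate finite structures, and this leads to $\omega$-categoricity. An infinite sequence, on the other hand, can be replaced by its sequence of distances again and again.

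Our points will be colorings of the finite subsets of ordinals. Taking a distance either lowers the ordinal, or removes one variable from the coloring. At a given place in the sequence the ordinal can drop only finitely often. After that, variables are removed one at a time, and a homogeneous set appears.

\subsection{Notation}

We write $\C$ for the monster model, $\Pw(X)$ for the power set of $X$, and $\bar a\equiv_C\bar b$ when $\bar a$ and $\bar b$ have the same type over $C$. From now on $\kappa$ is an infinite cardinal and $\delta$ is an infinite ordinal. If $s$ is a function on $[\alpha]^{<\omega}$ and $\beta\le\alpha$, then $s\res\beta$ is its restriction to $[\beta]^{<\omega}$. Note that $[0]^{<\omega}=\{\emptyset\}$.

\section{Preliminaries}

We use distality only through the following criterion.

\begin{fact}[{\cite[Theorem 21]{CS}}]\label{fac:distal}
Let $T$ be complete. Suppose that for every formula $\varphi(\bar x;\bar y)$ there is a finite set $\Psi$ of formulas $\psi(\bar x;\bar z)$ with this property: for every finite $C$ and every $\bar a$, some instance over $C$ of a formula in $\Psi$ holds of $\bar a$ and implies $\tp_\varphi(\bar a/C)$. Then $T$ is dependent and distal.
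\end{fact}

Dependence holds because the hypothesis bounds the number of $\varphi$-types over $C$ by a polynomial in $|C|$. As usual, $\Psi$ can be coded by one formula when $|C|\ge2$.

The next claim appears in \cite{KS2} for limit $\delta$. We give a proof that covers successors too.

\begin{claim}\label{cla:easy}
\leavevmode
\begin{enumerate}
\item If $\kappa\to(\delta)^{<\omega}_2$, then $\kappa\to(\delta)^{<\omega}_{\aleph_0}$.
\item If $\theta\ge|T|+\aleph_0$ and $\kappa\to(\delta)^{<\omega}_\theta$, then $\kappa\to(\delta)_{T,n}$ for all $1\le n\le\omega$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Let $c:[\kappa]^{<\omega}\to\omega$. Choose pairwise distinct numbers $N(r,p,e)\ge r$, for $p\le r<\omega$ and $e<\omega$. If $|w|=N(r,p,e)$, let $w^*$ consist of the first $p$ and the last $r-p$ elements of $w$, and put $c'(w)=1$ if $c(w^*)=e$. In all other cases put $c'(w)=0$. Let $H$ be homogeneous for $c'$, of order type $\delta$.

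Take $u\in[H]^r$ and let $e=c(u)$. One of the $r+1$ gaps that $u$ leaves in $H$ is infinite, say the one after the first $p$ elements. Then $u=w^*$ for some $w\in[H]^{N(r,p,e)}$. By homogeneity, $c(w^*)=e$ for all $w\in[H]^{N(r,p,e)}$. Hence every member of $[H]^r$ whose gaps are all large enough has color $e$. Such members exist, so $e$ does not depend on $u$.

(2) Let $\bar a_\alpha$, $\alpha<\kappa$, be distinct $n$-tuples. For finite $u\subseteq\kappa$, let $\bar a_u$ list the $\bar a_\alpha$ with $\alpha\in u$ in increasing order. Well order the formulas. For each pair $u,u'$ of equal-sized subsets of a finite set $w\subseteq\kappa$, record the first formula on which $\bar a_u$ and $\bar a_{u'}$ disagree, or that there is none. Let the color of $w$ be this record, indexed by the positions of $u,u'$ in $w$. At most $\theta$ colors occur. Let $H$ be homogeneous of order type $\delta$, and let $H_0$ consist of its first $\omega$ elements.

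Three tuples cannot pairwise disagree on one formula. Applied to three successive blocks in $H_0$, this shows that $\bar a_u\equiv\bar a_{u'}$ whenever $u,u'\in[H_0]^r$ and $\max u<\min u'$. Comparing with a later block, we get the same for all $u,u'\in[H_0]^r$. So the colors of subsets of $H_0$ record no disagreement. By homogeneity neither do the colors of subsets of $H$, and $\langle\bar a_\alpha\mid\alpha\in H\rangle$ is indiscernible.
\end{proof}

We also need a form of the Erd\H{o}s--Rado tree argument.

\begin{claim}\label{cla:ER}
Suppose $\rho\to(\delta)^{<\omega}_\theta$, and $\nu$ is an infinite cardinal with $\nu\ge\sum_{\xi<\rho}\theta^{|[\xi]^{<\omega}|}$. Then $\nu^+\to(\delta+1)^{<\omega}_\theta$.
\end{claim}

\begin{proof}
Let $c:[\nu^+]^{<\omega}\to\theta$. For $\beta<\nu^+$ define ordinals $\beta_\xi\le\beta$ by recursion. Let $\beta_\xi$ be the least ordinal above all earlier ones such that $c(w\cup\{\beta_\xi\})=c(w\cup\{\beta\})$ for all finite $w\subseteq\{\beta_\eta\mid\eta<\xi\}$. Stop when $\beta_\xi=\beta$. Put $g_\beta(w)=c(\{\beta_\eta\mid\eta\in w\}\cup\{\beta\})$.

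If the recursion stops at $\xi$, then $g_\beta\res\xi$ determines each $\beta_\eta$, $\eta\le\xi$, in turn, and so it determines $\beta$. Hence the recursion stops before $\rho$ for at most $\nu$ ordinals $\beta$. Choose any other $\beta$, and let $H\subseteq\rho$ be homogeneous for $g_\beta\res\rho$, of order type $\delta$. Replacing the largest element of a finite subset of $\{\beta_\xi\mid\xi\in H\}\cup\{\beta\}$ by $\beta$ does not change its color. So this set is homogeneous for $c$.
\end{proof}

\section{The example}

Let $L=\{<,\prec,E,v\}$, where $v$ is a binary function symbol and the other three are binary relation symbols. We write $x\ll y$ for $x<y\wedge\neg E(x,y)$.

\begin{defn}
A \emph{space} is an $L$-structure satisfying the following universal axioms.
\begin{enumerate}
\item[(A1)] $<$ and $\prec$ are linear orders, and $E$ is an equivalence relation whose classes are $<$-convex.
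\item[(A2)] If $x,y$ are distinct and equivalent, then $v(x,y)=v(y,x)$ and $x\ll v(x,y)$. For all other pairs, $v(x,y)=x$.
\item[(A3)] If $x<y<z$ are equivalent, then $v(x,z)=\min_\prec\{v(x,y),v(y,z)\}$.
\end{enumerate}
A \emph{fan} is a subset of one class such that $v$ is constant on its pairs of distinct elements.
\end{defn}

By (A3), for three distinct equivalent points the $\prec$-least of the three values of $v$ occurs at least twice. So for such points, in any order,
\begin{equation}\label{eq:ultra}
v(x,y)\prec v(y,z)\ \Longrightarrow\ v(x,z)=v(x,y).
\end{equation}

\begin{claim}\label{cla:finite}
In a space, a set of $n$ elements generates at most $n(n+1)/2$ elements.
\end{claim}

\begin{proof}
We use induction on $n$. Let $X_0$ be the part of the given set $X$ in the lowest class that $X$ meets. By (A3), the set $D$ of values of $v$ on pairs of distinct elements of $X_0$ consists of the values on $<$-consecutive pairs. So $X'=(X\setminus X_0)\cup D$ has at most $n-1$ elements. By (A2), the structure generated by $X'$ lies in classes above that of $X_0$. Its union with $X_0$ is therefore closed under $v$, and has at most $n+(n-1)n/2$ elements.
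\end{proof}

\begin{defn}
A \emph{cell} is a condition on $x$ of one of the following forms.
\begin{enumerate}
\item[(C1)] $a\ll x\ll b$, where $a\ll b$. We allow $a=-\infty$ and $b=+\infty$.
\item[(C2)] $E(a,x)\wedge a<x\wedge v(a,x)=u$, where $a\ll u$; or the same with $x<a$ in place of $a<x$.
\item[(C3)] $a<x<b\wedge v(a,x)=v(x,b)=v(a,b)$, where $a<b$ are equivalent.
\end{enumerate}
An \emph{interval} is a condition $p\prec x\prec q$, where $p\prec q$ and infinite endpoints are allowed. The theory $T$ says that the structure is a space in which every cell meets every interval.
\end{defn}

Clearly $T$ has finitely many axioms. We shall build models of it from spaces of a special form.

\begin{defn}
A \emph{tower} is a disjoint union $A=\bigcup_{n<\omega}A_n$ of non-empty well ordered sets $(A_n,\prec)$, called \emph{floors}, together with:
\begin{itemize}
\item a partition of each floor into a linearly ordered set of classes;
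\item maps $Y:A_n\to\Pw(A_{n+1})$, injective on each class.
\end{itemize}
We view $A$ as a space. Both orders put $A_n$ before $A_{n+1}$, and $<$ compares inequivalent points of a floor by their classes. For distinct equivalent $x,y$, let $v(x,y)$ be the $\prec$-least element of $Y(x)\triangle Y(y)$, and let $x<y$ if and only if $v(x,y)\in Y(y)$.
\end{defn}

Thus each class is ordered lexicographically and $v$ is the place of first difference, which gives (A3). Note that $\prec$ well orders $A$ and that a fan in $A$ has at most two elements.

\begin{prop}\label{prop:model}
Let $A$ be a tower with countably many classes, all of whose floors have size $\kappa$. Then $A$ extends to a model $M\models T$ of size $\kappa$ such that:
\begin{enumerate}
\item $M$ has countably many classes, and every fan in $M$ is countable;
\item $M$ is the union of a chain $A=M_0\subseteq M_1\subseteq\cdots$, where $v(x,y)\in M_k$ for all distinct equivalent $x,y\in M_{k+1}$.
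\end{enumerate}
\end{prop}

\begin{proof}
\emph{The universe.} Let $I$ be a countable dense order without endpoints in which the classes of $A$ form a cofinal subset. Each element $x$ will have a class $[x]\in I$ and a rational-valued function $\hat x$, supported on elements of higher classes. Elements with the same class and the same function are identified. For $x\in A$, let $\hat x$ be the characteristic function of $Y(x)$.

To get $M_1$, add an element with the zero function in each class of $I$ not used by $A$. For $k\ge1$, get $M_{k+1}$ by adding to $M_k$ the elements $x+re_u$, for $x,u\in M_k$ with $[x]<[u]$ and $r\in\mathbb Q$. Here $x+re_u$ has class $[x]$, and its function is $\hat x$ with the value at $u$ increased by $r$. Let $M=\bigcup_kM_k$, so $|M|=\kappa$.

Each $\hat x$ differs in finitely many places from the characteristic function of a subset of $A$. So if all classes of $A_n$ are above $[x]$, the set
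\[
R(x,n)=\{x+\tfrac12e_w\mid w\in A_n\}\setminus A
\]
has size $\kappa$.

\emph{The order $\prec$.} Let $F$ be an ordered field of size $\kappa$. Order $Q=(A,\prec)\times F$ lexicographically and identify $A$ with $A\times\{0\}$. Then $Q$ is dense without endpoints, $A$ is cofinal in $Q$, and each open interval has $\kappa$ points outside $A$.

There is an injection $M\to Q$, the identity on $A$, which maps every $R(x,n)$ to a dense set. Indeed, there are $\kappa$ requirements: to place a given element of $M\setminus A$, or to place some element of a given $R(x,n)$ in a given interval. List them in order type $\kappa$. Each can be met in its turn, as fewer than $\kappa$ points have been used before. Let $\prec$ be the order that $Q$ induces on $M$.

\emph{The rest of the structure.} Let $E(x,y)$ mean $[x]=[y]$. The support of each $\hat x$ is well ordered by $\prec$. So for distinct equivalent $x,y$ we may let $v(x,y)$ be the $\prec$-least $u$ with $\hat x(u)\ne\hat y(u)$, and put $x<y$ if and only if $\hat x(u)<\hat y(u)$. Inequivalent points are ordered by their classes. This makes $M$ a space extending $A$. In a fan with value $u$, the rationals $\hat x(u)$ are pairwise distinct, which gives (1). For $x\in M_{k+1}$ the support of $\hat x$ lies in $M_k$, which gives (2).

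Every cell has a solution $x$. For (C1) use that $I$ is dense without endpoints. For (C2) take $a\pm e_u$. For (C3) take $a+re_u$, where $u=v(a,b)$ and $r=(\hat b(u)-\hat a(u))/2$. Now choose $n$ so that the classes of $A_n$ are above $[x]$ and, in the last two cases, $A_n$ is $\prec$-above $u$. Then all of $R(x,n)$ satisfies the cell, and $R(x,n)$ meets every interval. So $M\models T$.
\end{proof}

Such towers exist: let each floor be a copy of $\kappa$ forming one class, and let $Y(x)$ be the singleton of the next copy of $x$. Hence $T$ is consistent.

\begin{prop}\label{prop:QE}
$T$ is complete and $\omega$-categorical, and it eliminates quantifiers. Every space embeds in a model of $T$.
\end{prop}

\begin{proof}
We show that if $A\subseteq B$ are finite spaces, with $A$ possibly empty, then every embedding of $A$ in a model $M\models T$ extends to $B$. By Claim \ref{cla:finite}, the first sentence then follows by back and forth, and the second by compactness.

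If $x$ is the $<$-largest element of $B\setminus A$, then $A\cup\{x\}$ is a substructure by (A2). So we may assume that $B=A\cup\{x\}$ and $A\subseteq M$. Let $a<x<b$ be the neighbors of $x$ in $A\cup\{\pm\infty\}$. It is enough to find a cell over $A$ all of whose solutions $x'$ satisfy:
\begin{itemize}
\item[$(*)$] $a<x'<b$; $x'$ is equivalent to the same neighbors as $x$; and $v(y,x')=v(y,x)$ for each such neighbor $y$.
\end{itemize}
Indeed, (A1)--(A3) then determine $<$, $E$ and $v$ between $x'$ and all of $A$. The axioms of $T$ provide a solution in the $\prec$-cut of $x$ over $A$.

If $x$ is equivalent to neither neighbor, use (C1). If it is equivalent to exactly one neighbor $y$, use (C2) for $y$, with $u=v(y,x)\in A$. Suppose it is equivalent to both. If $v(a,x)=v(x,b)$, use (C3). Otherwise we may assume by symmetry that $u=v(a,x)\succ v(x,b)=v(a,b)$, and we use (C2) for $a$ and $u$. A solution $x'$ cannot be $\ge b$, since then $v(a,x')\preceq v(a,b)$ by (A3). So $a<x'<b$, and (A3) gives $v(x',b)=v(a,b)$. In each case $(*)$ holds.
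\end{proof}

\begin{prop}\label{prop:distal}
$T$ is dependent and distal.
\end{prop}

\begin{proof}
We prove the following by induction on $k$.
\begin{itemize}
\item[$(\dagger)_k$] For each $n$ there is $N(n,k)<\omega$ with this property. For every finite $C$ and every tuple $\bar a$ of length at most $n$, there is $C_0\subseteq C$ of size at most $N(n,k)$ such that any $\bar b\equiv_{C_0}\bar a$ agrees with $\bar a$ on all atomic formulas over $C$ whose terms have depth at most $k$.
\end{itemize}
This suffices for Fact \ref{fac:distal}. By quantifier elimination a given $\varphi$ involves terms of bounded depth, and by $\omega$-categoricity $\tp(\bar a/C_0)$ is isolated by an instance of one of finitely many formulas.

For $k=0$, let $C_0$ contain the nearest elements of $C$ weakly below and weakly above each $a_i$, in both orders. These determine the position of $a_i$ over $C$ in both orders. By convexity they also determine which elements of $C$ are equivalent to $a_i$.

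For the induction step, let $c_i^-$ and $c_i^+$ be the $<$-nearest elements of $C$ strictly below and strictly above $a_i$, when they exist. Let $C'=\{v(c,d)\mid c,d\in C\}$, so $C\subseteq C'$. Let $\bar a'$ list the elements
\[
a_i,\qquad v(a_i,a_j),\qquad v(c_i^-,a_i),\qquad v(c_i^+,a_i).
\]
Apply $(\dagger)_k$ to $\bar a'$ and $C'$ to get $C_0'$. Let $C_0$ contain all the $c_i^\pm$ and, for each element of $C_0'$, a pair from $C$ that produces it. Then $|C_0|\le2n+2N(n^2+3n,k)$. Suppose $\bar b\equiv_{C_0}\bar a$, and obtain $\bar b'$ from $\bar b$ by the same terms over $C_0$. Then $\bar b'\equiv_{C_0'}\bar a'$. So $\bar a'$ and $\bar b'$ agree on atomic formulas of depth at most $k$ over $C'$.

It is now enough to show that each term of depth $1$ in $\bar x$ over $C$ can be replaced by a coordinate of $\bar x'$ or by an element of $C'$, with one replacement valid for both $\bar a$ and $\bar b$. Doing so for the innermost subterms lowers the depth of a formula by one.

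The only terms to consider are $v(c,x_i)$ and $v(x_i,c)$ with $c\in C$. We know that $a_i$ and $b_i$ have the same relations $=$, $<$, $E$ with $C$. If $a_i=c$ or $\neg E(a_i,c)$, the term equals its first argument. Otherwise suppose $c<a_i$; the other case is symmetric. If $c=c_i^-$, the term is a coordinate of $\bar x'$. If $c<c_i^-$, then by (A3) it equals
\[
\min\nolimits_\prec\{v(c,c_i^-),\,v(c_i^-,x_i)\}.
\]
The first entry is in $C'$ and the second is a coordinate of $\bar x'$, so they compare in the same way for $\bar a$ and for $\bar b$.
\end{proof}

\section{Few indiscernibles}

In a space, ``indiscernible'' refers to quantifier free formulas. By Proposition \ref{prop:QE} this is the same as indiscernibility in $\C$, once the space is embedded there.

\subsection{Derivatives}

\begin{defn}
The \emph{derivative} of a sequence $\bar x=\langle x_i\mid i<\delta\rangle$ in a space is
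\[
\bar x'=\langle v(x_i,x_{i+1})\mid i+1<\delta\rangle .
\]
We write $\bar x^{(k)}$ for the $k$-th derivative and $x_i^{(k)}$ for its terms. We call $\bar x$ \emph{persistent} if each $\bar x^{(k)}$, $k<\omega$, is a non-constant indiscernible sequence contained in a single class.
\end{defn}

The derivative has length $\delta$ if $\delta$ is a limit, and $\delta-1$ otherwise. The next claim is the usual trichotomy for indiscernible sequences in trees and valued fields.

\begin{claim}\label{cla:tri}
Let $\bar x$ be a non-constant indiscernible sequence of infinite length, contained in one class. Then one of the following holds.
\begin{enumerate}
\item $\bar x$ is \emph{rising}: $v(x_i,x_j)$, for $i<j$, depends only on $i$ and is strictly $\prec$-increasing in $i$.
\item $\bar x$ is \emph{falling}: $v(x_i,x_j)$, for $i<j$, depends only on $j$ and is strictly $\prec$-decreasing in $j$.
\item $\bar x$ is a fan.
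\end{enumerate}
In the first two cases $\bar x'$ is non-constant and indiscernible, also in any expansion in which $\bar x$ is indiscernible. If the space is a tower, then $\bar x$ is rising and $\bar x'$ lies in the next floor.
\end{claim}

\begin{proof}
Write $v_{ij}=v(x_i,x_j)$. If $v_{01}\prec v_{12}$, then $v_{02}=v_{01}$ by \eqref{eq:ultra}, and indiscernibility gives (1). Symmetrically, $v_{01}\succ v_{12}$ gives (2). If $v_{01}=v_{12}$, then $v_{02}=v_{23}=v_{12}$ by indiscernibility, and (3) follows.

Let $i_1<\dots<i_r$ be indices of $\bar x'$. In case (1), $x'_{i_l}=v(x_{i_l},x_{i_r+1})$ for all $l\le r$. In case (2), $x'_{i_l}=v(x_0,x_{i_l+1})$. Either way $(x'_{i_1},\dots,x'_{i_r})$ is given by fixed terms in an increasing $(r+1)$-tuple from $\bar x$. So $\bar x'$ is indiscernible. Finally, a tower is well ordered by $\prec$ and has no infinite fans.
\end{proof}

\subsection{The tower of colorings}

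Let $\theta$ be $2$ or an infinite cardinal, and let $\rho$ be an infinite ordinal.

\begin{const}\label{con:S}
Put $K_0=\theta$ and $K_{n+1}=K_n\times K_n$. Let $S_n$ be the set of all functions $s:[\alpha]^{<\omega}\to K_n$ with $\alpha<\rho$. We regard the $S_n$ as disjoint. For such an $s$, let $\lev(s)=\alpha$, and let $\base(s):[\alpha]^{<\omega}\to\theta$ be $s$ followed by $n$ projections to the first coordinate. For $\beta<\lev(s)$, define $\partial_\beta s\in S_{n+1}$, of level $\beta$, by
\[
(\partial_\beta s)(w)=\bigl(s(w),\,s(w\cup\{\beta\})\bigr).
\]
Let $Y(s)=\{\partial_\beta s\mid\beta<\lev(s)\}$. Two elements $s,t\in S_n$ are in the same class when $s(\emptyset)=t(\emptyset)$. Order the classes of $S_n$ arbitrarily, and let $\prec$ be a well ordering of $S_n$ in which lower levels come first.
\end{const}

Each of $\partial_\beta s$ and $s\res(\beta+1)$ determines the other. Hence $Y$ is injective on each class, and $S=\bigcup_nS_n$ is a tower. Each floor has finitely many classes if $\theta=2$, and at most $\theta$ classes otherwise. Note also that $\base(\partial_\beta s)=\base(s)\res\beta$.

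\begin{claim}\label{cla:v}
Let $s,t\in S$ be distinct and equivalent.
\begin{enumerate}
\item $\base(v(s,t))$ is a restriction of both $\base(s)$ and $\base(t)$.
\item If $\lev(v(s,t))=\lev(s)$, then $\lev(s)<\lev(t)$ and $v(s,t)=\partial_{\lev(s)}t$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\gamma\le\min\{\lev(s),\lev(t)\}$ be largest with $s\res\gamma=t\res\gamma$. It exists because this condition holds for $0$ and is preserved at limits. The sets $Y(s)$ and $Y(t)$ have the same elements of level less than $\gamma$. If both $s$ and $t$ have level greater than $\gamma$, then $\partial_\gamma s\ne\partial_\gamma t$. Otherwise exactly one of them has level greater than $\gamma$, since $s\neq t$. In both cases $Y(s)$ and $Y(t)$ differ at level $\gamma$. So $v(s,t)$ is $\partial_\gamma s$ or $\partial_\gamma t$, and it is the latter if $\gamma=\lev(s)$. Both statements follow.
\end{proof}

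The next proposition is the main step. For Theorem \ref{thm:main} the case $M=A$ is enough.

\begin{prop}\label{prop:key}
Let $A$ be a substructure of $S$, and $M$ a space extending $A$. Let $\bar x$ be a persistent sequence in $M$ of limit length $\lambda$. Assume that for each $i<\lambda$ we have $x_i^{(k)}\in A$ for all large $k$. Then:
\begin{enumerate}
\item for each $i$, $\base(x_i^{(k)})$ has the same value $c_i:[\alpha_i]^{<\omega}\to\theta$ for all large $k$;
\item if $i<j$, then $\alpha_i<\alpha_j$ and $c_i\subseteq c_j$;
\item $\{\alpha_i\mid i<\lambda\}$ is homogeneous for $\bigcup_{i<\lambda}c_i$.
\end{enumerate}
\end{prop}

\begin{proof}
For large $k$, both $x_i^{(k)}$ and $x_{i+1}^{(k)}$ are in $A$. By Claim \ref{cla:v}(1), $\base(x_i^{(k+1)})$ is then a restriction of $\base(x_i^{(k)})$. The levels can drop only finitely often, so (1) holds.

For large $k$, Claim \ref{cla:v}(2) applies to $x_0^{(k)}$ and $x_1^{(k)}$, so $\alpha_0<\alpha_1$. Within a floor $\prec$ puts lower levels first, so $x_0^{(k+1)}\prec x_1^{(k+1)}$ for all large $k$. Thus $\bar x^{(k)}$ is rising for all large $k$.

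Now fix $i<j$. For large $k$, the element $v(x_i^{(k)},x_j^{(k)})=x_i^{(k+1)}$ has the same level as $x_i^{(k)}$. Claim \ref{cla:v} gives (2), and also
\begin{equation}\label{eq:partial}
x_i^{(k+1)}=\partial_{\alpha_i}x_j^{(k)}\qquad\text{for all large }k.
\end{equation}

Let $\pi$ denote projection to the second coordinate. Given $i_1<\dots<i_r<j$, we use \eqref{eq:partial} $r$ times. For all large $k$,
\[
x_j^{(k)}(\{\alpha_{i_1},\dots,\alpha_{i_r}\})
=\pi\bigl(x_{i_r}^{(k+1)}(\{\alpha_{i_1},\dots,\alpha_{i_{r-1}}\})\bigr)
=\dots=\pi^r\bigl(x_{i_1}^{(k+r)}(\emptyset)\bigr).
\]
The sequence $\bar x^{(k+r)}$ lies in one class, so all of its terms that belong to $A$ have the same value at $\emptyset$. Given two $r$-element sets of indices, choose $j$ above both and then $k$ large enough for both. Then $x_j^{(k)}$ has the same value on the two corresponding sets of ordinals. Hence so does its base $c_j$. This proves (3).
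\end{proof}

\begin{const}\label{con:Ac}
Let $c:[\kappa]^{<\omega}\to\theta$, and take $\rho=\kappa$ in Construction \ref{con:S}. Define a tower $A^c\subseteq S$ by
\[
A^c_0=\{c\res\alpha\mid\alpha<\kappa\},\qquad A^c_{n+1}=\bigcup\{Y(s)\mid s\in A^c_n\}.
\]
By induction, each floor has at most $\kappa$ elements and has elements of every level below $\kappa$. So each floor has size $\kappa$. The base of every element of $A^c$ is a restriction of $c$.
\end{const}

\begin{prop}\label{prop:bad}
Suppose $\kappa\not\to(\delta)^{<\omega}_\theta$. Then there is a tower $A$ with $|A|=|A_0|\ge\kappa$ such that $A_0$ contains no persistent sequence of length $\delta$. Each floor of $A$ has finitely many classes if $\theta=2$, and at most $\theta$ classes if $\theta$ is infinite.
\end{prop}

\begin{proof}
Write $\delta=\lambda+m$, where $\lambda$ is a limit ordinal and $m<\omega$.

\smallskip
\emph{Case 1: $\kappa\not\to(\lambda)^{<\omega}_\theta$.} Let $c$ witness this, and let $A=A^c$. The first $\lambda$ terms of a persistent sequence of length $\delta$ form a persistent sequence. By Proposition \ref{prop:key}, they would give a homogeneous set for $c$ of order type $\lambda$.

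\smallskip
\emph{Case 2: $\kappa\to(\lambda)^{<\omega}_\theta$.} Then $m\ge1$. Let $\rho$ be the least ordinal with $\rho\to(\lambda)^{<\omega}_\theta$, and form $S$ for this $\rho$. Put $\nu_0=|S_0|$ and $\nu_{l+1}=2^{\nu_l}$. Then $\nu_0\ge\theta+\aleph_0$, and every $S_n$ has size $\nu_0$. By Claim \ref{cla:ER}, $\nu_0^+\to(\lambda+1)^{<\omega}_\theta$. Applying that claim to $\nu_0^+,\nu_1^+,\dots$ in turn, we get $\nu_l^+\to(\lambda+l+1)^{<\omega}_\theta$ for all $l<\omega$. Hence $\kappa\le\nu_{m-1}$.

For each $\xi<\rho$, choose $d_\xi:[\xi]^{<\omega}\to\theta$ with no homogeneous set of order type $\lambda$. Let
\[
B=\{s\in S_1\mid\base(s)=d_{\lev(s)}\}.
\]
The second coordinate of $s$ is unrestricted, so $|B|=\nu_0$. Let the floors of $A$ be disjoint copies of
\[
\Pw^{m-1}(B),\ \dots,\ \Pw(B),\ B,\ S_2,\ S_3,\ \dots,
\]
so that $A_{m-1}=B$. Each of the first $m-1$ floors is a single class, with any well ordering and with $Y$ the identity map. From $B$ on, the structure is that of $S$. Then $|A|=|A_0|=\nu_{m-1}\ge\kappa$.

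Suppose $A_0$ contains a persistent sequence of length $\lambda+m$. Its $(m-1)$-th derivative is a persistent sequence $\bar s=\langle s_i\mid i\le\lambda\rangle$ in $B$. Let $\xi=\lev(s_\lambda)$. Since $\bar s$ is rising, $s_i'=v(s_i,s_\lambda)$ for all $i<\lambda$. By Claim \ref{cla:v}(1), the base of every term of $\bar s'$, and then of every later derivative, is a restriction of $d_\xi$. Apply Proposition \ref{prop:key} to $\bar s'$. The resulting ordinals $\alpha_i$ are at most $\xi$ and strictly increasing, so they are all less than $\xi$. They form a homogeneous set for $d_\xi$ of order type $\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The model-theoretic properties of $T$ were proved in the previous section. The implication from right to left is Claim \ref{cla:easy}.

Suppose $\kappa\not\to(\delta)^{<\omega}_2$. Take $A$ from Proposition \ref{prop:bad} with $\theta=2$, and embed it in $\C$. Consider a non-constant infinite indiscernible sequence in a floor of $A$. The floor has finitely many classes, so two of the terms are equivalent, and hence all of them are. By Claim \ref{cla:tri}, the derivative is a non-constant indiscernible sequence in the next floor. By induction the sequence is persistent. Therefore $A_0$ contains no non-constant indiscernible sequence of length $\delta$, and $\kappa\not\to(\delta)_{T,1}$. For $n$-tuples, use the constant tuples from $A_0$.
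\end{proof}

\section{Models with no indiscernibles}

A non-constant indiscernible sequence of tuples is non-constant in some coordinate. So in this section it is enough to consider sequences of elements.

\subsection{Uncountable sequences in models of $T$}

\begin{proof}[Proof of Theorem \ref{thm:modelsT}]
If $\kappa\to(\mu)^{<\omega}_2$, there is no such model by Claim \ref{cla:easy}. Otherwise, let $c:[\kappa]^{<\omega}\to2$ have no homogeneous set of order type $\mu$. Apply Proposition \ref{prop:model} to $A=A^c$ to get $M=\bigcup_kM_k$.

Suppose $\bar x$ is a non-constant indiscernible sequence of length $\mu$ in $M$. Since $\mu$ is uncountable, Proposition \ref{prop:model}(1) shows that $\bar x$ lies in one class and is not a fan. By Claim \ref{cla:tri}, $\bar x'$ is again a non-constant indiscernible sequence of length $\mu$. By induction, $\bar x$ is persistent.

Choose a subsequence $\bar y$ of length $\omega$ which lies in a single $M_k$. For $l\ge k$, Proposition \ref{prop:model}(2) puts $\bar y^{(l)}$ inside the tower $A$. Corresponding finite initial segments of $\bar x^{(l)}$ and $\bar y^{(l)}$ have the same type, since they are given by the same terms in initial segments of $\bar x$ and $\bar y$. If $\bar x^{(l)}$ were falling for some $l\ge k$, then $\bar y^{(l+1)}$ would be an infinite $\prec$-decreasing sequence in $A$. So $\bar x^{(l)}$ is rising for all $l\ge k$. Replacing $\bar x$ by $\bar x^{(k)}$, we may assume that $\bar x$ and all its derivatives are rising. Taking derivatives now commutes with passing to subsequences of length $\omega$.

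Fix $i<\mu$. There are uncountably many indices above $i$, so some subsequence of length $\omega$ that starts with $x_i$ lies in a single $M_k$. For $l\ge k$, its $l$-th derivative lies in $A$ and starts with $x_i^{(l)}$. Thus Proposition \ref{prop:key} applies. It gives a homogeneous set for $c$ of order type $\mu$, a contradiction.
\end{proof}

\subsection{Sequences of any infinite length}

Fix an infinite cardinal $\theta$. The plan is to map every part of a model into a set given by Proposition \ref{prop:bad}.

\begin{defn}
For each $\eta\in\omega^{<\omega}$, the language of $T_\theta$ has a unary predicate $V_\eta$, a copy of $L$, unary predicates $P_{\eta,\varepsilon}$ for $\varepsilon<\theta$, and unary functions $g_{\eta,l}$ for $l<\omega$. The axioms are as follows.
\begin{itemize}
\item The $V_\eta$ are pairwise disjoint, and each is a model of $T$ in its copy of $L$.
\item $g_{\eta,l}$ maps $V_\eta$ to $V_{\eta^\frown\langle l\rangle}$.
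\item If some argument is outside $V_\eta$, the relations indexed by $\eta$ fail and the functions indexed by $\eta$ return their first argument.
\item Every \emph{demand} in $V_\eta$ has a solution. A demand is a conjunction of a cell, an interval, conditions $g_{\eta,l}(x)=b_l$ with $b_l\in V_{\eta^\frown\langle l\rangle}$ for finitely many distinct $l$, and one of $P_{\eta,\varepsilon}(x)$, $\neg P_{\eta,\varepsilon}(x)$ for each of finitely many $\varepsilon$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:Ttheta}
If $\kappa\ge\theta$ and $\kappa\not\to(\delta)^{<\omega}_\theta$, then $T_\theta$ has a model of size $\kappa$ with no non-constant indiscernible sequence of length $\delta$.
\end{prop}

\begin{proof}
Take $A$ from Proposition \ref{prop:bad} and let $\kappa'=|A|=|A_0|$. It is enough to find such a model of size $\kappa'$, and then take an elementary substructure.

In a model of $T$ the order $\prec$ is dense without endpoints, so a cell meets each interval in an infinite set. By an elementary chain argument, there is $N\models T$ of size $\kappa'$ extending $A$ in which all these intersections have size $\kappa'$. Fix an injection $h:N\to A_0$. We shall define functions $g_l:N\to N$ and sets $P_\varepsilon\subseteq N$. The model is then the union of the copies $V_\eta=N\times\{\eta\}$, with
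\[
P_{\eta,\varepsilon}=P_\varepsilon\times\{\eta\},\qquad g_{\eta,l}(x,\eta)=(g_l(x),\eta^\frown\langle l\rangle).
\]

There are $\kappa'$ demands with parameters in $N$. By recursion of length $\kappa'$, assign to them distinct points of $N$, each in the cell and the interval of its demand. For $x\in N$, define $g_l(x)$ as the demand assigned to $x$ prescribes. Where nothing is prescribed, put $g_l(x)=h(x)$. Choose $l(x)<\omega$ with $g_{l(x)}(x)=h(x)$.

Let the \emph{label} of $x$ record $l(x)$, whether $x\in A$, and the class of $x$ if $x\in A$. There are at most $\theta$ labels, so we can attach to them pairwise disjoint infinite subsets of $\theta$. Let $\{\varepsilon\mid x\in P_\varepsilon\}$ be the set attached to the label of $x$, changed in finitely many places to satisfy the demand assigned to $x$, if any. We now have a model of $T_\theta$ in which the type of an element determines its label.

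Suppose this model has a non-constant indiscernible sequence of length $\delta$. The sequence lies in one $V_\eta$, and $l(x)$ has a constant value $l$ on it. As $h$ is injective, its image under $g_{\eta,l}$ is a non-constant indiscernible sequence in a copy of $A_0$. The type of an element of this copy of $A$ determines its class. So by Claim \ref{cla:tri} and induction, the image is persistent. This contradicts the choice of $A$.
\end{proof}

Coloring singletons injectively shows that $\theta\not\to(\omega)^{<\omega}_\theta$. So $T_\theta$ is consistent.

\begin{claim}\label{cla:Ttheta}
$T_\theta$ is complete and distal.
\end{claim}

\begin{proof}
Fix a finite $F\subseteq\omega^{<\omega}$ closed under initial segments, and a finite $Z\subseteq\theta$. Keep $V_\eta$, its copy of $L$ and the $P_{\eta,\varepsilon}$ for $\eta\in F$ and $\varepsilon\in Z$, and keep $g_{\eta,l}$ when $\eta^\frown\langle l\rangle\in F$. Every formula belongs to such a finite sublanguage, so we may work in it.

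A finite set generates a structure whose size is bounded in terms of its own. To see this, treat the $V_\eta$ in order of increasing length of $\eta$ and use Claim \ref{cla:finite}.

Embeddings of finite substructures extend as in Proposition \ref{prop:QE}. We add the new points of $V_\eta$ for longer $\eta$ first, and within $V_\eta$ in $<$-decreasing order. When $x\in V_\eta$ is added, the values $g_{\eta,l}(x)$ are already present. So the conditions on the image of $x$ follow from a single demand. The points outside $\bigcup_{\eta\in F}V_\eta$ form an infinite set with no structure. Hence the reduct is complete and $\omega$-categorical, and it eliminates quantifiers.

The proof of $(\dagger)_k$ in Proposition \ref{prop:distal} needs two changes. The nearest elements to $a_i\in V_\eta$ are taken in $C\cap V_\eta$, while for $a_i$ outside these sets we only put $a_i$ in $C_0$ if it belongs to $C$. Also, we add the elements $g_{\eta,l}(a_i)$ to $\bar a'$, and the elements $g_{\eta,l}(c)$, $c\in C$, to $C'$. The new terms of depth $1$ are then coordinates of $\bar x'$ or elements of $C'$, so the induction goes through. Fact \ref{fac:distal} now applies.
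\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modelsAll}]
By Claim \ref{cla:Ttheta}, $T_\theta$ is a complete distal theory of size $\theta$. Claim \ref{cla:easy} shows that (1) implies (2), and (2) clearly implies (3). Proposition \ref{prop:Ttheta} shows that (3) implies (1).
\end{proof}

One combination of our results is left open.

\begin{problem}
Is there an $\omega$-categorical dependent theory for which Theorem \ref{thm:modelsT} holds with every uncountable ordinal in place of the cardinal $\mu$?
\end{problem}

\end{document}
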